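# Cutoff-free correlations of two-dimensional Bose gases in arbitrary traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the one-body density matrix of a two-dimensional quasicondensate in an arbitrary smooth trap within Bogoliubov theory, keeping thermal and quantum fluctuations of both phase and density. In the Thomas–Fermi limit we derive a formula that has no adjustable cutoff, covers all separations in the bulk of the cloud, and comes with an error bound. It shows that the logarithms of the local correlation approximation are correct in every trap, and it supplies the missing amplitude. For the isotropic harmonic trap the singular part is a complete elliptic integral. We also prove a mode sum conjectured by Boettcher and Holzmann, up to a constant that we correct. The trap-averaged correlation function and the condensate fraction carry logarithmic corrections to their power laws. At weak coupling the condensate fraction becomes an explicit function of one scaling variable.

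---

Interference and time-of-flight measurements resolve the first-order coherence of two-dimensional (2D) quantum gases [1–3]. These experiments use nonuniform clouds. Thermodynamic quantities can then be read off from the uniform gas at the local density. Coherence cannot, because the fluctuations that limit it have wavelengths ranging from a microscopic length to the size of the cloud.

The central object is the one-body density matrix $\rho(\mathbf r,\mathbf r')$. In the uniform superfluid it falls off as $d^{-\eta}$, where $d=|\mathbf r-\mathbf r'|$ and $\eta\le1/4$ [4]. Trapped gases have been treated to logarithmic accuracy [5,6], numerically [7], and by trap-size scaling [8]. The most complete analytical result is that of Boettcher and Holzmann [9], who summed the classical spin waves of an isotropic harmonic trap up to a cutoff length $\lambda$. They also proposed a local correlation approximation (LCA), which has since been used to analyze experiments [3]. One of their sums was guessed and checked numerically, and they left its relation to a Green function open. For ground states of trapped one-dimensional gases, Brun and Dubail [10] expressed correlations through local amplitudes and a regularized Green function, starting from an effective field theory.

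Several questions therefore remain. Does the LCA hold in other traps, and with what error? What replaces $\lambda$ once density and quantum fluctuations are kept? Is the trap-averaged correlation function really a power law? How many atoms occupy the leading natural orbital?

Here we answer these questions within the quasicondensate theory of Mora and Castin [11]. We obtain (1) a parameter-free formula for $\rho(\mathbf r,\mathbf r')$ in any smooth trap, with an error bound, (2) its explicit form in the harmonic trap, which settles both points left open in Ref. [9], and (3) scaling laws for the trap average and the occupation numbers. Proofs are given in the Supplemental Material (SM).

*Bogoliubov theory.* We set $\hbar=k_{\rm B}=1$ and consider bosons with mass $M$, coupling $g=\tilde g/M$, chemical potential $\mu$, and temperature $T>0$. The trap is $V(\mathbf r)=\mu U(\mathbf r/R)$, where $U$ is smooth, $\min U=0$, and $U\to\infty$ at infinity. We assume that $\Omega=\{U<1\}$ is connected and that $\nabla U\ne0$ on its boundary. No symmetry is required.

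The quasicondensate density $n(\mathbf r)>0$ solves the Gross–Pitaevskii equation

$$
L\sqrt n=0,\qquad L=-\frac{\nabla^2}{2M}+W,\qquad W=V+gn-\mu. \tag{1}
$$

We write $n(R\mathbf x)=n_0\nu_R(\mathbf x)$ with $n_0=\mu/g$, and denote the healing length by $\xi=(M\mu)^{-1/2}$. For $R\gg\xi$, the profile $\nu_R$ approaches the Thomas–Fermi profile $\nu=\max(1-U,0)$.

Density and phase fluctuations combine into the Bose field $\hat B=\delta\hat n/(2\sqrt n)+i\sqrt n\,\hat\theta=(\hat p+i\hat q)/\sqrt2$. Up to a constant, its grand canonical Hamiltonian is

$$
H=\tfrac12(\hat p,L_+\hat p)+\tfrac12(\hat q,L\hat q),\qquad L_+=L+2gn. \tag{2}
$$

The result of Mora and Castin, Eq. (146) of Ref. [11], can be written as

$$
\rho(\mathbf r,\mathbf r')=\sqrt{\rho(\mathbf r,\mathbf r)\rho(\mathbf r',\mathbf r')}\;e^{-X},\qquad
X=\tfrac12\langle\Delta\hat B^\dagger\Delta\hat B\rangle, \tag{3}
$$

with $\Delta\hat B=\hat B(\mathbf r)/\sqrt{n(\mathbf r)}-\hat B(\mathbf r')/\sqrt{n(\mathbf r')}$. Equations (1)–(3) define our model. Spin wave theory replaces $X$ by the classical quantity $\frac12\langle\Delta\theta^2\rangle$, which needs a cutoff. The full $X$ is finite.

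*Evaluation of the mode sum.* The eigenmodes of Eq. (2) are unknown in a general trap, but we do not need them. In terms of the Matsubara frequencies $\omega\in2\pi T\mathbb Z$, the kernel $\mathcal N=\langle\hat B^\dagger\hat B\rangle$ is

$$
\mathcal N=\frac T2L^{-1}+\Bigl[\frac T2L_+^{-1}+\frac T2\sum_{\omega\ne0}\operatorname{tr}\mathcal M_\omega^{-1}-\frac12\Bigr],\qquad
\mathcal M_\omega=\begin{pmatrix}L_+&\omega\\-\omega&L\end{pmatrix}, \tag{4}
$$

where the trace is over the $2\times2$ matrix.

Only the first term probes the whole cloud. It is given exactly by the Green function $G_R$ of $-\nabla\cdot\nu_R\nabla$, whose regular part $h_R$ we define by

$$
2\pi\sqrt{\nu_R(\mathbf x)\nu_R(\mathbf y)}\,G_R(\mathbf x,\mathbf y)=-\ln|\mathbf x-\mathbf y|+h_R(\mathbf x,\mathbf y). \tag{5}
$$

The Green function is defined up to terms $f(\mathbf x)+f(\mathbf y)$, which cancel in $X$. The function $h_R$ is continuous. As $R\to\infty$ it converges, uniformly on compact subsets of $\Omega\times\Omega$, to the regular part $h$ for the profile $\nu$ with no current through $\partial\Omega$. Thus $h$ depends only on the shape of the trap.

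The square bracket in Eq. (4) is short-ranged, and in the SM we bound the error made by freezing its coefficients. The frozen kernel is $(MT/2\pi)\,b_{\mathbf r}(d)$, with

$$
b_{\mathbf r}(d)=\int_0^\infty\frac{k\,dk}{MT}\,\Phi\Bigl(\frac{k^2}{2M}\Bigr)J_0(kd),\qquad
\Phi(a)=\frac{a+gn}{2\epsilon}\coth\frac{\epsilon}{2T}-\frac12-\frac{T}{2a}. \tag{6}
$$

Here $n=n(\mathbf r)$ and $\epsilon=\sqrt{a(a+2gn)}$. For large $d$, $b_{\mathbf r}$ decays faster than any power. For $d\to0$ it behaves as $\ln(d/\ell)+gn/2T$. The local length $\ell$ and the local exponent are

$$
\ell(\mathbf r)=\frac{2e^{-\gamma}}{T}\sqrt{\frac{gn(\mathbf r)}{M}},\qquad \eta(\mathbf r)=\frac{MT}{2\pi n(\mathbf r)}, \tag{7}
$$

with Euler's constant $\gamma$. Their values at density $n_0$ are denoted by $\ell_0$ and $\eta_0$. Primes refer to the point $\mathbf r'$.

*Correlation functions.* Our main result is the following. Fix $U$, $T/\mu$, and a compact region $\mathcal B\subset\Omega$. For large $R/\xi$ and all $\mathbf x=\mathbf r/R$ and $\mathbf y=\mathbf r'/R$ in $\mathcal B$,

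$$
\boxed{\;X=\frac{\sigma+\sigma'}2-\sqrt{\eta\eta'}\Bigl[\ln\frac Rd+h_R(\mathbf x,\mathbf y)+b_{\mathbf r}(d)\Bigr]+\mathcal E\;} \tag{8}
$$

where

$$
\sigma=\eta\Bigl[\ln\frac R\ell+h_R(\mathbf x,\mathbf x)\Bigr]+\frac{\tilde g}{4\pi},\qquad
|\mathcal E|\le C\,\eta_0\,\frac{\xi^2}{R(\xi+d)}. \tag{9}
$$

The constant $C$ is independent of $R$, $g$, and the two points. At separations of order $R$ the error is $O(\eta_0\xi^2/R^2)$.

The LCA of Ref. [9] reads $X_{\rm LCA}=\frac12(\eta+\eta')\ln(R/\lambda)-\sqrt{\eta\eta'}\ln(R/d)$. Equation (8) shows that these logarithms are correct in every trap, and it determines the remaining terms. For $d\gg\xi,\ell$ it has the structure of local amplitudes and a regularized Green function found in one dimension in Ref. [10]. Here that structure is derived from Eq. (2).

The length $\lambda$ is replaced by $\ell(\mathbf r)$, which is proportional to the local speed of sound. It differs from the thermal wavelength $\lambda_T$, since $\ell_0/\lambda_T=(e^{-\gamma}/\pi)\sqrt{\tilde g/\eta_0}$. For $\tilde g=0.6$ and $\eta_0=0.15$ this ratio is $0.36$. Together with the quantum term $\tilde g/4\pi$, it lowers the coherence near the center by 18% compared with the choice $\lambda=\lambda_T$.

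For the harmonic trap $U=|\mathbf x|^2$ we use complex coordinates $z,z'$ for $\mathbf x,\mathbf y$, with $s=|z|^2$ and $\nu=1-s$. As $R\to\infty$, Eq. (8) becomes

$$
\begin{aligned}
X={}&\frac{\tilde g}{4\pi}+\frac\eta2\ln\frac{4R\sqrt\nu}{\ell_0}+\frac{\eta'}2\ln\frac{4R\sqrt{\nu'}}{\ell_0}\\
&-\sqrt{\eta\eta'}\,\bigl[\kappa K(\kappa)+b_{\mathbf r}(d)\bigr]+\eta_0\,\Sigma(z,z')+o(1).
\end{aligned}\tag{10}
$$

Here $K$ is the complete elliptic integral of the first kind, and

$$
\kappa=\frac{\sqrt{\nu\nu'}}{|1-z\bar z'|},\qquad
\Sigma=\pi\sum_{(j,l)\ne(0,0)}\frac{|\theta_{jl}(z)-\theta_{jl}(z')|^2}{\varepsilon_{jl}(\varepsilon_{jl}+1)}. \tag{11}
$$

The $\theta_{jl}$ and $\varepsilon_{jl}$ are the hydrodynamic modes and their eigenvalues, listed in Eq. (S13). The series $\Sigma$ converges and needs no cutoff.

The classical spin wave sum with a sharp cutoff $\varepsilon_{jl}\le E$ has the same limit at fixed $z\ne z'$. One only has to drop $\tilde g/4\pi$ and $b_{\mathbf r}$, and replace $\ell_0$ by

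$$
\lambda_E=2e^{-\gamma}R/\sqrt E. \tag{12}
$$

This proves the form conjectured in Ref. [9] and identifies it with the Green function. The cutoff chosen there corresponds to $\lambda_E^2=2e^{-\gamma}\lambda^2\simeq1.12\,\lambda^2$, so the conjectured sum is off by a small constant, which we give below Eq. (S18).

*Applications.* We now use the leading-order density $\rho(\mathbf r,\mathbf r)=n(\mathbf r)$ in Eq. (3). We assume that $U$ has a unique global minimum, near which $U=|A\mathbf x|^2+O(|\mathbf x|^3)$ with a positive definite matrix $A$. Since the theory does not describe the normal gas, we first take $\mathcal B$ to be the superfluid core $\{\eta_0/\nu\le1/4\}$, with $\eta_0<1/4$.

The contribution of the core to the trap-averaged correlation function is $\bar g_1(\mathbf d)=\int_{R\mathcal B}d^2r\,\rho(\mathbf r,\mathbf r+\mathbf d)$. For $\xi\ll d\ll R/\ln(R/\xi)$ we find

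$$
\bar g_1\simeq n_0R^2e^{-\tilde g/4\pi}\int_{\mathcal B}d^2x\,\nu\Bigl(\frac{\ell_0\sqrt\nu}{d}\Bigr)^{\eta_0/\nu}
\simeq\frac{\pi n_0R^2e^{-\tilde g/4\pi}}{\eta_0\det A}\,\frac{(\ell_0/d)^{\eta_0}}{\ln(d/\ell_0)}, \tag{13}
$$

where $\simeq$ means that the ratio tends to one. An integral of this type appears as an estimate in the supplement of Ref. [9].

The exponent read off from the slope of this integral decreases strictly with $d$, and it approaches $\eta_0$ as $\eta_0+1/\ln(d/\ell_0)$. An enhanced exponent is thus a property of the fitting window. It also never exceeds $1/4$. In this window the core cannot produce the value $1.4$ reported in Ref. [2], which supports the role assigned to the normal component in Ref. [9].

Because Eq. (8) is uniform in both arguments, it also determines the eigenvalues $N_0\ge N_1\ge\dots$ of $\rho$ restricted to the core. Let $t=\eta_0\ln(R/\ell_0)$. For fixed $j$ and $R\to\infty$,

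$$
N_j\simeq\Lambda_j\,n_0\,e^{-\tilde g/4\pi}\,\ell_0^{\eta_0}\Bigl(\frac R{\sqrt t}\Bigr)^{2-\eta_0}. \tag{14}
$$

The $\Lambda_j$ are the eigenvalues of the integral kernel

$$
e^{-|A\mathbf u|^2/2}\,|\mathbf u-\mathbf v|^{-\eta_0}\,e^{-|A\mathbf v|^2/2} \tag{15}
$$

on the plane. The leading orbitals therefore have width $R/\sqrt t$. For $N$ atoms the condensate fraction scales as $N^{-\eta_0/2}(\ln N)^{\eta_0/2-1}$. The power is familiar from the uniform gas [12], and the logarithm is due to the trap. For $A=1$,

$$
\Gamma(1-\eta_0/2)\le\frac{2^{\eta_0/2}\Lambda_0}{\pi}\le\sqrt{\Gamma(1-\eta_0)}, \tag{16}
$$

which fixes $\Lambda_0$ to within 2%.

Equation (14) requires $t\gg1$, whereas experiments have $t\lesssim1$. That regime is reached in the weak-coupling limit $g\to0$, $R\to\infty$ at fixed $\mu$, $T$, and $t$. No restriction to a core is then needed, and for the whole cloud

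$$
\frac{N_0}N\to\frac{\int_\Omega\nu\,e^{-t/\nu}\,d^2x}{\int_\Omega\nu\,d^2x},\qquad \frac{N_j}N\to0\quad(j\ge1). \tag{17}
$$

The condensate orbital is proportional to $\sqrt\nu\,e^{-t/2\nu}$, which is narrower than the Thomas–Fermi wave function. In a harmonic trap of any anisotropy, Eq. (17) equals $2E_3(t)$, where $E_3(t)=\int_1^\infty w^{-3}e^{-tw}dw$. At $t=1/2$ this gives $0.44$, compared with $e^{-t}=0.61$ for a uniform gas.

In conclusion, we have obtained the bulk one-body density matrix of a trapped 2D quasicondensate for any smooth trap, without a cutoff and with a controlled error. All statements are derived for the Gaussian model (1)–(3). They do not include vortices or the interactions between excitations, which are expected to replace $n$ by the superfluid density in $\eta$. Extending Eq. (8) to the vicinity of the superfluid transition remains open.

**References**

[1] Z. Hadzibabic *et al.*, Nature **441**, 1118 (2006).
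[2] P. A. Murthy *et al.*, Phys. Rev. Lett. **115**, 010401 (2015).
[3] S. Sunami *et al.*, Phys. Rev. Lett. **128**, 250402 (2022).
[4] V. L. Berezinskii, Sov. Phys. JETP **34**, 610 (1972); J. M. Kosterlitz and D. J. Thouless, J. Phys. C **6**, 1181 (1973).
[5] D. S. Petrov, M. Holzmann, and G. V. Shlyapnikov, Phys. Rev. Lett. **84**, 2551 (2000).
[6] C. Malyshev and N. M. Bogoliubov, arXiv:math-ph/0606026.
[7] C. Gies and D. A. W. Hutchinson, Phys. Rev. A **70**, 043606 (2004).
[8] F. Crecchi and E. Vicari, Phys. Rev. A **83**, 035602 (2011); G. Ceccarelli, J. Nespolo, A. Pelissetto, and E. Vicari, Phys. Rev. B **88**, 024517 (2013).
[9] I. Boettcher and M. Holzmann, Phys. Rev. A **94**, 011602(R) (2016), arXiv:1605.00597.
[10] Y. Brun and J. Dubail, SciPost Phys. **4**, 037 (2018).
[11] C. Mora and Y. Castin, Phys. Rev. A **67**, 053615 (2003), arXiv:cond-mat/0212523.
[12] M. Holzmann, G. Baym, J.-P. Blaizot, and F. Laloë, Proc. Natl. Acad. Sci. USA **104**, 1476 (2007).
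[13] R. Ignat and V. Millot, J. Funct. Anal. **233**, 260 (2006).
[14] A. Kufner, *Weighted Sobolev Spaces* (Wiley, 1985).
[15] M. Abramowitz and I. A. Stegun, *Handbook of Mathematical Functions* (Dover, 1972), Sec. 8.13.
[16] G. H. Hardy and J. E. Littlewood, Proc. London Math. Soc. (2) **30**, 23 (1930).

---

# Supplemental Material

We use units $M=\mu=1$, so that $\xi=1$. We write $m(\mathbf r)=gn(\mathbf r)=\nu_R(\mathbf r/R)$. Positive constants $c,C$ may depend on $U$, $T$, and $\mathcal B$. In Sec. I they are independent of $g$, because $L$ and $L_+$ are. Norms are $L^2$ norms.

Fix a smooth connected open set $\mathcal U\supset\mathcal B$ with closure in $\Omega$. Fix also a smooth function $\zeta$ that is supported in $\mathcal U$ and equals one near $\mathcal B$.

## I. Computation of the correlation function

In this section we prove Eqs. (8) and (9). The auxiliary results on $\Phi$, $\nu_R$, and $h_R$ are established independently in Secs. II, IV A, and IV B.

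### A. Matsubara representation

For a real function $f$, let $\hat B(f)=\int f\hat B$. The commutation relations give

$$
\langle\hat B^\dagger(f)\hat B(f)\rangle=\tfrac12\langle\hat p(f)^2+\hat q(f)^2\rangle-\tfrac12\|f\|^2 .
$$

The imaginary-time action of Eq. (2) is Gaussian, with covariance $T\mathcal M_\omega^{-1}$ at frequency $\omega$. This yields Eq. (4). We only need functions $f$ orthogonal to the zero mode $\sqrt n$, for which $(f,L^{-1}f)$ is finite. Indeed, $X$ is the limit of $\frac12(f,\mathcal Nf)$ as $\sqrt n f$ tends to $\delta_{\mathbf r}-\delta_{\mathbf r'}$ through smooth functions with zero integral.

Equation (1) implies $(\sqrt n\,\theta,L\sqrt n\,\theta)=\frac12\int n|\nabla\theta|^2$. Hence $L\ge0$. Since this integral is scale invariant in 2D, we also obtain the exact relation

$$
\frac T2L^{-1}(\mathbf r,\mathbf r')=\frac T{2\pi}\Bigl[\ln\frac Rd+h_R(\mathbf x,\mathbf y)\Bigr]. \tag{S1}
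$$

### B. Resolvent bounds

We need bounds that hold uniformly in $R$. They follow from $L\ge0$ and $0<m\le1$ alone.

Let $\omega>0$ and $\mathcal M_\omega(p,q)^T=(f_1,f_2)^T$ with real functions. Denote the norms of $(p,q)$ and $(f_1,f_2)$ by $u$ and $F$. Testing the equation with $(p,q)$ and with $(q,-p)$ gives

$$
(p,Lp)+(q,Lq)+2(p,mp)\le uF,\qquad \omega u^2+2(q,mp)\le uF .
$$

The first inequality implies $\|mp\|^2\le uF/2$. Therefore

$$
2|(q,mp)|\le u\sqrt{2uF}\le\frac\omega2u^2+\frac{uF}\omega .
$$

Inserting this into the second inequality bounds $u$. The same argument applies to the transpose $\mathcal M_{-\omega}$, so

$$
\|\mathcal M_\omega^{-1}\|\le\frac2{|\omega|}\Bigl(1+\frac1{|\omega|}\Bigr)\le\frac C\varpi,\qquad \varpi=1+|\omega|. \tag{S2}
$$

For $\omega=0$ we let $\mathcal M_0$ stand for the scalar operator $L_+$. Since $L_+\ge2m$ and $m\ge c$ on $R\,\mathcal U$, the bound $C/\varpi$ holds for $L_+^{-1}$ between functions supported in $R\,\mathcal U$. This is all we shall use.

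### C. Freezing the coefficients

We use the parametrix method. For $\mathbf r\in R\mathcal B$, let $g_\omega(\mathbf z)$ be the kernel of the inverse of $\mathcal M_\omega$ with $W$ and $m$ replaced by the constants $w=W(\mathbf r)$ and $m(\mathbf r)$. It is even in $\mathbf z$.

Section IV A shows that $W=\nu_R-\nu=O(R^{-2})$ in $C^1(\mathcal U)$, as a function of $\mathbf x$. For large $R$, the Fourier transform of $g_\omega$ is thus rational in $\mathbf k$ and obeys $|\partial_k^\alpha\hat g_\omega|\le C_\alpha(k^2+\varpi)^{-1-|\alpha|/2}$. Plancherel's theorem gives

$$
\||\mathbf z|^jg_\omega\|\le C\varpi^{-(1+j)/2}\quad(j\ge0),\qquad
\||\mathbf z|^j\nabla g_\omega\|\le C\varpi^{-j/2}\quad(j\ge1). \tag{S3}
$$

Define $\psi_{\mathbf r}(\mathbf r+\mathbf z)=\zeta(\mathbf x+\mathbf z/R)\,g_\omega(\mathbf z)$. Then $\mathcal M_\omega\psi_{\mathbf r}=\delta_{\mathbf r}+\chi_{\mathbf r}$, where

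$$
\chi_{\mathbf r}=\zeta\bigl[W-w+2(m-m(\mathbf r))P\bigr]g_\omega-\nabla\zeta\cdot\nabla g_\omega-\tfrac12(\nabla^2\zeta)g_\omega . \tag{S4}
$$

Here $P=\operatorname{diag}(1,0)$, or $P=1$ for $\omega=0$, and derivatives act on $\mathbf z$. On the support of $\zeta$,

$$
|W-w|\le\frac{C|\mathbf z|}{R^3},\qquad
m-m(\mathbf r)=\frac{\mathbf z\cdot\nabla\nu(\mathbf x)}R+O\Bigl(\frac{|\mathbf z|^2}{R^2}+\frac{|\mathbf z|}{R^3}\Bigr).
$$

The derivatives of $\zeta$ vanish unless $|\mathbf z|\ge cR$. Hence $|\nabla\zeta|\le C|\mathbf z|^2/R^3$ and $|\nabla^2\zeta|\le C|\mathbf z|/R^3$. With Eq. (S3) we find

$$
\|(1+|\mathbf z|)\chi_{\mathbf r}\|\le\frac C{R\varpi},\qquad
\Bigl\|\chi_{\mathbf r}-\frac2R\zeta\,(\mathbf z\cdot\nabla\nu)Pg_\omega\Bigr\|\le\frac C{R^2\varpi}. \tag{S5}
$$

Let tildes denote the same objects for the transposed operator. We apply $\mathcal M_\omega^{-1}\delta_{\mathbf r}=\psi_{\mathbf r}-\mathcal M_\omega^{-1}\chi_{\mathbf r}$ and then its transposed version at $\mathbf r'$. This gives the identity

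$$
\mathcal M_\omega^{-1}(\mathbf r',\mathbf r)-g_\omega(\mathbf r'-\mathbf r)
=-(\tilde\psi_{\mathbf r'},\chi_{\mathbf r})+(\tilde\chi_{\mathbf r'},\mathcal M_\omega^{-1}\chi_{\mathbf r}). \tag{S6}
$$

The right side is continuous in both points, and we bound it as follows.

By Eqs. (S2) and (S5), the last term is at most $C/(R^2\varpi^3)$.

In the first term we insert $1+d\le(1+|\mathbf r''-\mathbf r|)(1+|\mathbf r''-\mathbf r'|)$, where $\mathbf r''$ is the integration variable. This term is then at most $C\varpi^{-3/2}/[R(1+d)]$.

At $\mathbf r'=\mathbf r$ the first term is smaller. The part of $\chi_{\mathbf r}$ linear in $\mathbf z$ gives an odd integrand multiplied by $\zeta^2$. Since $|1-\zeta^2|\le C|\mathbf z|/R$, it contributes at most $CR^{-2}\||\mathbf z|g_\omega\|^2$. The second bound in Eq. (S5) controls the rest. On the diagonal, Eq. (S6) is therefore at most $C\varpi^{-3/2}/R^2$.

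### D. Summation

The bounds just obtained are summable over $\omega$. The frozen kernels are summed as distributions, that is, at fixed $\mathbf k$. With $a=k^2/2+w$ and $m=m(\mathbf r)$, they contribute

$$
\frac{T}{2(a+2m)}+T\sum_{\omega\ne0}\frac{a+m}{a(a+2m)+\omega^2}-\frac12=\Phi(a) \tag{S7}
$$

to the square bracket in Eq. (4). The function $\Phi$ is smooth for $a>-c$, and $\Phi'(a)=O(a^{-2})$ at infinity. Setting $w=0$ therefore changes the kernel by a continuous function of size $O(|w|)=O(R^{-2})$.

Adding Eq. (S1) and using $d\le CR$, we arrive at

$$
\mathcal N(\mathbf r,\mathbf r')=\frac T{2\pi}\Bigl[\ln\frac Rd+h_R(\mathbf x,\mathbf y)+b_{\mathbf r}(d)\Bigr]+O\Bigl(\frac1{R(1+d)}\Bigr). \tag{S8}
$$

By Eq. (S9) below, the logarithms cancel at $d=0$, so $\mathcal N$ is continuous. On the diagonal the error is $O(R^{-2})$, and $\mathcal N(\mathbf r,\mathbf r)=n\sigma+O(R^{-2})$. Finally,

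$$
X=\frac{\mathcal N(\mathbf r,\mathbf r)}{2n}+\frac{\mathcal N(\mathbf r',\mathbf r')}{2n'}-\frac{\mathcal N(\mathbf r,\mathbf r')}{\sqrt{nn'}} .
$$

Since $1/n\le C\eta_0$ on $R\mathcal B$, this proves Eqs. (8) and (9).

## II. Homogeneous limit

Here we derive the properties of $b_{\mathbf r}$, which belong to the uniform theory of Ref. [11]. Equation (S7) shows that $\Phi$ is regular at $a=0$. At infinity, Eq. (6) gives $\Phi=-T/2a+O(a^{-2})$, and this expansion may be differentiated. Set $\Phi_1=\Phi+T/[2(a+1)]$. Then

$$
b_{\mathbf r}(d)=\frac1T\int_0^\infty da\,\Phi_1(a)J_0(\sqrt{2a}\,d)-K_0(\sqrt2\,d).
$$

The function $\Phi_1(k^2/2)$ and all its $\mathbf k$ derivatives are integrable, uniformly for $c\le m\le1$. Hence $b_{\mathbf r}$ is bounded above and decays faster than any power of $d$.

Because $d\epsilon/da=(a+m)/\epsilon$, a primitive of $\Phi_1$ is

$$
T\ln\Bigl(2\sinh\frac\epsilon{2T}\Bigr)-\frac a2-\frac T2\ln\frac a{a+1}.
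$$

It tends to $m/2$ at infinity and to $T\ln(\sqrt{2m}/T)$ at zero. With $K_0(y)=-\ln(y/2)-\gamma+o(1)$ we obtain

$$
b_{\mathbf r}(d)=\ln\frac{e^\gamma Td}{2\sqrt m}+\frac m{2T}+o(1)=\ln\frac d\ell+\frac m{2T}+o(1),\qquad d\to0. \tag{S9}
$$

The term $\tilde g/4\pi$ in Eq. (9) is $\eta m/2T$.

## III. Trap-averaging and occupation numbers

### A. Trap-averaged correlation function

Let $d\to\infty$ with $d\ln R/R\to0$, and apply Eq. (8) on a compact set slightly larger than $\mathcal B$. We have $\eta'=\eta+O(d/R)$ and $b_{\mathbf r}(d)\to0$. The three terms containing $h_R$ cancel in the limit, by uniform convergence and continuity. Thus, uniformly on $\mathcal B$,

$$
X=\eta\ln(d/\ell)+\tilde g/4\pi+o(1).
$$

Replacing $\nu_R$ by $\nu$ costs $O(R^{-2}\ln R)$. This gives the integral in Eq. (13).

The second form in Eq. (13) follows from Laplace's method with $1/\nu=1+|A\mathbf x|^2+\dots$. Minus the logarithmic slope of the integral is the mean of $\eta_0/\nu$, weighted by the integrand. It therefore lies between $\eta_0$ and $1/4$. Its derivative with respect to $\ln d$ is minus the variance of $\eta_0/\nu$. Laplace's method gives $\eta_0+[1+o(1)]/\ln(d/\ell_0)$ for the mean.

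### B. Occupation numbers

Put $\mathbf u=\sqrt t\,\mathbf x$ and $\mathbf v=\sqrt t\,\mathbf y$, and define

$$
\tilde\rho(\mathbf u,\mathbf v)=\frac{\rho(\mathbf r,\mathbf r')}{n_0e^{-\tilde g/4\pi}(\ell_0\sqrt t/R)^{\eta_0}}
$$

on the core, with $\tilde\rho=0$ outside. At fixed $\mathbf u\ne\mathbf v$ we have $d\to\infty$, $\eta-\eta_0=O(1/t)$, and $(\eta-\eta_0)\ln(R/\ell_0)\to|A\mathbf u|^2$. By Eq. (8), $\tilde\rho$ converges pointwise to the kernel (15).

To dominate it, let $\bar\eta=(\eta+\eta')/2\ge\sqrt{\eta\eta'}$. Since $h_R$ is bounded and $b_{\mathbf r}$ is bounded above, Eq. (8) implies

$$
e^{-X}\le CR^{-\bar\eta}|\mathbf x-\mathbf y|^{-\sqrt{\eta\eta'}}\le C\Bigl(\frac{\sqrt t}R\Bigr)^{\bar\eta}\bigl(1+|\mathbf u-\mathbf v|^{-1/2}\bigr).
$$

On the core, $\bar\eta\ge\eta_0+c(|\mathbf x|^2+|\mathbf y|^2)-O(R^{-2})$. Also $\ln(R/\sqrt t)\ge ct$ for large $R$. Therefore

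$$
\tilde\rho\le Ce^{-c(|\mathbf u|^2+|\mathbf v|^2)}\bigl(1+|\mathbf u-\mathbf v|^{-1/2}\bigr). \tag{S10}
$$

This bound is square integrable. The convergence thus holds in the Hilbert–Schmidt norm, and the ordered eigenvalues converge. All $\Lambda_j$ are positive because $|\mathbf u|^{-\eta_0}$ has a positive Fourier transform. The Jacobian $R^2/t$ completes Eq. (14).

The lower bound in Eq. (16) is the Rayleigh quotient of $e^{-|\mathbf u|^2/2}$, and the upper bound is the Hilbert–Schmidt norm. Both follow from

$$
\iint e^{-|\mathbf u|^2-|\mathbf v|^2}|\mathbf u-\mathbf v|^{-\alpha}\,d^2u\,d^2v=\pi^2\,2^{-\alpha/2}\,\Gamma(1-\alpha/2).
$$

For Eq. (17), recall that $h_R$ and the constant in Eq. (9) do not depend on $g$. For distinct points of $\Omega$, Eq. (8) gives $X\to\frac t2(1/\nu+1/\nu')$. Everywhere in the plane $X\ge0$, so $\rho/n_0\le\sqrt{\nu_R\nu_R'}$. Moreover $\sqrt{\nu_R}\to\sqrt\nu$ in $L^2(\mathbb R^2)$ by Sec. IV A.

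By dominated convergence, $\rho(R\mathbf x,R\mathbf y)/n_0$ tends in the Hilbert–Schmidt norm to $\varphi(\mathbf x)\varphi(\mathbf y)$, with $\varphi=\sqrt\nu\,e^{-t/2\nu}$. This kernel has rank one, which proves Eq. (17). In a harmonic trap $\nu$ is uniformly distributed over $[0,1]$ with respect to area, which gives $2E_3(t)$.

## IV. Green functions and mode sums

### A. Thomas–Fermi limit

We show that $\nu_R\le1$, that $\nu_R-\nu=O(R^{-2})$ in $C^1$ on compact subsets of $\Omega$, and that $\nu_R\to\nu$ in $L^1(\mathbb R^2)$. Such estimates are known for harmonic traps [13]. We include the standard argument for general $U$.

The function $\phi=\sqrt{\nu_R}$ decays at infinity and solves

$$
-\frac1{2R^2}\nabla^2\phi=(1-U-\phi^2)\phi. \tag{S11}
$$

Evaluating this equation at the maximum of $\phi$ gives $\phi\le1$.

For a lower bound, take a disk on which $\nu\ge\nu_1>0$, and let $e_1$ be its Dirichlet ground state, with maximum one. For large $R$, $\tau e_1$ is a strict subsolution for every $0<\tau\le\sqrt{\nu_1/2}$. As $\tau$ increases through this range, $\tau e_1$ cannot touch $\phi$ from below. Hence $\phi\ge c$ on compact subsets of $\Omega$.

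The difference $v=\phi-\sqrt\nu$ satisfies

$$
-\frac{\nabla^2v}{2R^2}+\phi(\phi+\sqrt\nu)\,v=\frac{\nabla^2\sqrt\nu}{2R^2}.
$$

The coefficient of $v$ is bounded below. On a square of half-side $\delta$ centered at $\mathbf x^0$, the maximum principle gives

$$
|v|\le\frac C{R^2}+C\sum_{i=1,2}\frac{\cosh[cR(x_i-x_i^0)]}{\cosh(cR\delta)}.
$$

Thus $v=O(R^{-2})$ on compact sets. Equation (S11) then bounds $\nabla^2\phi$, and so also $\nabla\phi$. Differentiating the equation for $v$ gives $(-\nabla^2/2R^2+3\phi^2-\nu)\,\partial_iv=O(R^{-2})$. The same barrier yields $\partial_iv=O(R^{-2})$.

Finally, multiplying Eq. (S11) by $\phi$ and integrating gives

$$
\int_{U>1}(U-1+\phi^2)\phi^2\le\int_\Omega(\nu-\phi^2)\phi^2\to0 .
$$

Since $U\to\infty$, the mass outside $\Omega$ vanishes, and $L^1$ convergence follows.

### B. Regular part of the Green function

For $F\in L^2(\mathcal U)$ with zero integral, the Dirichlet principle reads

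$$
(F,G_RF)=\sup_\theta\Bigl[2(F,\theta)-\int\nu_R|\nabla\theta|^2\Bigr]. \tag{S12}
$$

We define $G$ in the same way, with the weight $\nu$ on $\Omega$ and no constraint at the boundary. The Poincaré inequality on $\mathcal U$ bounds Eq. (S12) by $C\|F\|^2$.

We first show that $(F,G_RF)\to(F,GF)$. Up to additive constants, the maximizers are bounded in $H^1$ on compact subsets of $\Omega$. Weak compactness and lower semicontinuity of the energy give $\limsup(F,G_RF)\le(F,GF)$.

For the reverse inequality we use that functions smooth up to the boundary are dense in the Sobolev space with weight $\operatorname{dist}(\mathbf x,\partial\Omega)$ on a smooth bounded domain [14]. This weight is comparable to $\nu$. After truncating $\theta$, we may thus restrict the supremum defining $G$ to smooth compactly supported functions on the plane. For these, the $L^1$ convergence of $\nu_R$ gives the claim.

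To pass to kernels, we use

$$
-\nabla\cdot\nu_R\nabla\frac{\psi}{\sqrt{\nu_R}}=\sqrt{\nu_R}\,(-\nabla^2+w_R)\psi,\qquad
w_R=\frac{\nabla^2\sqrt{\nu_R}}{\sqrt{\nu_R}}=2R^2(\nu_R-\nu).
$$

The function $w_R$ is bounded in $C^1(\mathcal U)$. By the Arzelà–Ascoli theorem it converges uniformly to $\nabla^2\sqrt\nu/\sqrt\nu$. For $\mathbf y\in\mathcal B$ set

$$
P_{\mathbf y}(\mathbf x)=-\frac{\zeta(\mathbf x)\ln|\mathbf x-\mathbf y|}{2\pi\sqrt{\nu_R(\mathbf x)\nu_R(\mathbf y)}} .
$$

Then $-\nabla\cdot\nu_R\nabla P_{\mathbf y}=\delta_{\mathbf y}+f_{\mathbf y}$, with $f_{\mathbf y}\in L^2(\mathcal U)$ and $\int f_{\mathbf y}=-1$. As elements of $L^2$, both $P_{\mathbf y}$ and $f_{\mathbf y}$ are continuous in $\mathbf y$ and converge uniformly in $\mathbf y$ as $R\to\infty$.

Fix a reference point $\mathbf y_0\in\mathcal B$. The argument leading to Eq. (S6) gives, up to functions of $\mathbf x$ or $\mathbf y$ alone,

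$$
G_R(\mathbf x,\mathbf y)=P_{\mathbf y}(\mathbf x)-\tfrac12\bigl[(P_{\mathbf x},f_{\mathbf y})+(P_{\mathbf y},f_{\mathbf x})\bigr]+\bigl(f_{\mathbf x}-f_{\mathbf y_0},\,G_R(f_{\mathbf y}-f_{\mathbf y_0})\bigr).
$$

The first term is the logarithm in Eq. (5), and the others are continuous. They converge uniformly, because the $G_R$ are uniformly bounded and the limits of the $f_{\mathbf y}$ form a compact set. This proves the statements about $h_R$.

### C. Harmonic trap

On the unit disk, the operator $D=-\nabla\cdot(1-|z|^2)\nabla$ has the complete orthonormal set of polynomial eigenfunctions [9]

$$
\theta_{jl}=\sqrt{\frac{2j+|l|+1}\pi}\,s^{|l|/2}P_j^{(|l|,0)}(1-2s)\,e^{il\arg z},\qquad
\varepsilon_{jl}=2|l|+4j(j+|l|+1), \tag{S13}
$$

with $j\ge0$ and $l\in\mathbb Z$. Thus $G=\sum'\theta_{jl}\bar\theta_{jl}/\varepsilon_{jl}$, where the prime excludes the constant mode.

Since $\nabla^2\sqrt\nu/\sqrt\nu=-\nu^{-2}-\nu^{-1}$, a shift of $D$ by one gives

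$$
(D+1)\frac\psi{\sqrt\nu}=\sqrt\nu\Bigl(-\nabla^2-\frac1{\nu^2}\Bigr)\psi=\frac4{\nu^{3/2}}\Bigl(-\Delta_{\mathbb H}-\frac14\Bigr)\psi .
$$

Here $\Delta_{\mathbb H}=\nu^2\nabla^2/4$ is the Laplacian of the Poincaré disk. The classical fundamental solution of $-\Delta_{\mathbb H}-\frac14$ is $Q_{-1/2}(\cosh d_{\mathbb H})/2\pi$, where $d_{\mathbb H}$ is the hyperbolic distance. Moreover $Q_{-1/2}(\cosh d_{\mathbb H})=\kappa K(\kappa)$ with $\kappa=1/\cosh(d_{\mathbb H}/2)$ [15], which is the modulus in Eq. (11). Hence

$$
G_1(z,z')=\frac{K(\kappa)}{2\pi|1-z\bar z'|} \tag{S14}
$$

solves $(D+1)G_1=\delta$. It is smooth up to $|z|=1$, where $\nu$ vanishes. Green's identity with $\theta_{jl}$ therefore has no boundary term, and $G_1=(D+1)^{-1}$.

From $1/\varepsilon=1/(\varepsilon+1)+1/[\varepsilon(\varepsilon+1)]$ we obtain

$$
G=G_1-\frac1\pi+S,\qquad S(z,z')={\sum}'\,\frac{\theta_{jl}(z)\bar\theta_{jl}(z')}{\varepsilon_{jl}(\varepsilon_{jl}+1)} . \tag{S15}
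$$

Because $\varepsilon_{jl}\ge2$, we have $S(z,z)\le\frac32\|G_1(\cdot,z)\|^2<\infty$, so the series converges absolutely. It is Hölder continuous inside the disk, since $G_1(\cdot,z)$ is so as an element of $L^2$.

For $z'\to z$ we have $\kappa K(\kappa)=\ln(4\nu/|z-z'|)+o(1)$. Therefore

$$
h(z,z)=\ln4\nu+2\pi\nu\,[S(z,z)-1/\pi].
$$

Inserting this and Eq. (S15) into Eq. (8), with $\ell=\ell_0\sqrt\nu$, gives Eq. (10). As a check, $4\pi S(0,0)=3-4\ln2$ yields $h(0,0)=-1/2$. This agrees with the Legendre sum $4\pi G(z,0)=-1-\ln s$ of Ref. [9].

### D. Sharp cutoff

We now prove the statement leading to Eq. (12). For large $E$ and interior points,

$$
(D+E)^{-1}(z,z')=\frac{K_0\bigl(\sqrt{E/\nu'}\,|z-z'|\bigr)}{2\pi\sqrt{\nu\nu'}}+O(E^{-1/2}), \tag{S16}
$$

with a continuous error. This follows from Eq. (S6) applied to $-\nabla^2+\nabla^2\sqrt\nu/\sqrt\nu+E/\nu$. The parametrix has norm $O(E^{-1/2})$, its residual has norm $O(1)$, and the resolvent has norm at most $1/E$.

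Let $\mathcal A(E)=\sum'_{\varepsilon_{jl}\le E}|\theta_{jl}(z)|^2$. Subtracting Eq. (S16) from $G$ and letting $z'\to z$ gives

$$
F(E):=\int d\mathcal A(\varepsilon)\Bigl(\frac1\varepsilon-\frac1{\varepsilon+E}\Bigr)
=\frac1{2\pi\nu}\Bigl[h(z,z)+\ln\frac R{\lambda_E\sqrt\nu}\Bigr]+o(1). \tag{S17}
$$

The right side has the form $\alpha\ln E+\text{const}+o(1)$, with $\alpha=1/(4\pi\nu)$. Since $F$ is concave, comparing $F'$ with difference quotients gives $F'(E)\simeq\alpha/E$.

The Hardy–Littlewood Tauberian theorem [16] states that, for nondecreasing $\mathcal A$, the relation $\int d\mathcal A(\varepsilon)/(\varepsilon+E)^2\simeq\alpha/E$ implies $\mathcal A(E)\simeq\alpha E$. The integral here is $F'(E)$. Consequently,

$$
\int_0^E\frac{d\mathcal A}\varepsilon-F(E)\to\alpha\Bigl[\int_0^1\frac{du}{1+u}-\int_1^\infty\frac{du}{u(1+u)}\Bigr]=0 .
$$

The sharply cut off sum therefore also obeys Eq. (S17).

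The same proof applies to the positive weights $|\theta_{jl}(z)-\theta_{jl}(z')|^2$ with $z\ne z'$. The result is the sum of Eq. (S17) at the two points, minus $2G(z,z')$. Multiplying by $\pi\eta_0$ gives Eq. (10), without $\tilde g/4\pi$ and $b_{\mathbf r}$ and with $\ell_0$ replaced by $\lambda_E$.

To compare with Ref. [9], we use the angular Fourier coefficients of $G$ computed there. In terms of their remainder $\mathcal R$, summed over all harmonics, they give

$$
\frac{2h(z,z)}\nu=-1-\ln(s\nu)+2\mathcal R(s,s,0)+\frac{\ln s}\nu .
$$

This Fourier series converges because $h$ is Hölder continuous. For $0<s<1$, the $l=0$ modes contribute $-1-\ln(s\nu)$ to $4\pi\int d\mathcal A/\varepsilon$ as $E\to\infty$. Subtracting them leaves

$$
4\pi\!\!\sum_{l\ge1,\ \varepsilon_{jl}\le E}\!\!\frac{|\theta_{jl}(z)|^2}{\varepsilon_{jl}}
=\frac1{2(1-s)}\ln\frac{sR^2}{\lambda_E^2(1-s)}+\mathcal R(s,s,0)+o(1). \tag{S18}
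$$

This is the formula conjectured in the supplement of Ref. [9], with $\lambda_E$ in place of $\lambda$. The cutoff used there for $l\ge1$ is $E=2e^{-\gamma}(R/\lambda)^2$. With that choice, the conjectured expression becomes asymptotically exact once $(\gamma-\ln2)/[2(1-s)]\simeq-0.058/(1-s)$ is added to it.
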